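\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}
\theoremstyle{definition}
\newtheorem{Example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\pen}{pen}

\title{On the Efficiency Bound for Learned Instrumental Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Instrumental variables (IV) are the standard remedy for endogeneity, and the optimal instrument is now often learned by the lasso or a deep network. The efficiency theory for such estimators, including that of Liu, Shang and Cheng (2020), presumes that the instrument can be learned consistently. This paper finds the efficiency bound without that premise. We consider the linear IV model with one endogenous regressor, an arbitrary class of first stages, and errors restricted only by a covariance bound. The minimax mean squared error is shown to be $\sigma^2/\Lambda$, where $\sigma^2$ is the structural error variance and $\Lambda$ is the largest leave-one-out explained sum of squares that any predictor can guarantee over the class. The upper and lower bounds are nonasymptotic. When $\Lambda$ is large and the first stage is uniformly small relative to the noise, they match, including the constant, up to an arbitrarily small rescaling of the class. Thus IV estimation is as hard as first-stage prediction, and no harder. For compositional first stages, the classical bound is attainable if and only if the instrument strength is of larger order than the deep-network regression rate. For many unstructured instruments, the LIML variance is minimax among all estimators. For a sparse first stage, there is a sharp transition from inconsistency to full efficiency, and its location depends on the degree of endogeneity.
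\end{abstract}

\section{Introduction}

Least squares fails when a regressor is correlated with the structural error, and the usual remedy is to bring in instrumental variables (IV). If the instruments are numerous or act nonlinearly, precision depends on how they are combined. Under homoskedasticity the best combination is the conditional mean $f_0$ of the regressor given the instruments. It yields the variance $\sigma^2/\sum_i f_0(z_i)^2$, which is the classical efficiency bound (Amemiya, 1974; Chamberlain, 1987; Newey, 1990). The function $f_0$ is unknown and has to be learned.

Proposals for learning it include series and nearest neighbors (Newey, 1990), the lasso (Belloni et al., 2012), and generic machine learning with sample splitting (Chen, Chen and Lewis, 2020). Motivated by the Deep IV method of Hartford et al.\ (2017), Liu, Shang and Cheng (2020) showed that a ReLU network learns a compositional $f_0$ at a dimension-free rate, and that the resulting estimator reaches the classical bound. These efficiency results all need the first-stage error to be negligible relative to $f_0$. In that regime the competing methods have the same limit and differ only in higher-order terms. The choice of method matters most when the instruments are weak and $f_0$ can be learned only in part, as in the applications examined by Angrist and Frandsen (2022). For structured first stages, the precision that is achievable in this situation has not been known.

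The present paper answers this question for every class of first stages. Define the \emph{learnable strength} $\Lambda$ of a class as the largest reduction in leave-one-out squared prediction error that a single predictor can guarantee over the class. Roughly, it is the concentration parameter $\sum_i f_0(z_i)^2$ minus the minimax prediction risk. Theorems \ref{thm:lower} and \ref{thm:upper} show that
\begin{equation}\label{eq:slogan}
\text{minimax mean squared error for the structural coefficient}\;\approx\;\sigma^2/\Lambda .
\end{equation}
No smoothness, sparsity, convexity or entropy condition is placed on the class, and no condition is placed on the design. The errors may be heteroskedastic and need only two moments. The lower bound covers all estimators, whether or not they have two stages. The constant in (\ref{eq:slogan}) is sharp when the first stage is uniformly small relative to the noise, which is the setting of weak instruments. Otherwise the two bounds agree after rescaling the class by an explicit constant.

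The prediction problem behind $\Lambda$ is easier than the usual first stage. Its noise variance is that of the first-stage error multiplied by $1-\varrho^2$, where $\varrho$ is the correlation between the structural and first-stage errors. An optimal procedure therefore uses the outcome when it learns the instrument.

Several consequences follow. For the compositional classes of Liu, Shang and Cheng (2020), we find the weakest instruments at which the classical bound is attainable. For many unstructured instruments, we show that the variance of limited information maximum likelihood (LIML) is minimax. For one relevant instrument among many, we locate a sharp phase transition. We also show that the error covariance need not be known.

The closest earlier results concern $K$ instruments with an unrestricted linear first stage. Bekker (1994) derived the LIML variance as $K$ grows. Its optimality was studied by Hahn (2002) and Chioda and Jansson (2009) for Gaussian errors, the latter among rotation invariant procedures, and by Anderson, Kunitomo and Matsushita (2010) and Koles\'ar (2018) within particular classes of estimators. Chao and Swanson (2005) showed that consistency is possible if the concentration parameter grows faster than $\sqrt K$, and Mikusheva and Sun (2022) proved that this is necessary. Mikusheva and Sun (2024) point out that the threshold changes when the optimal instrument has structure. Formula (\ref{eq:slogan}) describes the change for any structure.

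We build on several existing ideas. Leave-one-out instruments are those of Angrist, Imbens and Krueger (1999). Removing the structural error from the regressor is the principle behind LIML and the tests of Kleibergen (2002) and Moreira (2003). Chamberlain and Imbens (2004) treat the first stage as random, and Chen, Chen and Lewis (2020) advocate viewing it as a prediction problem. Two tools come from information theory: the less noisy ordering of channels (K\"orner and Marton, 1977; Makur and Polyanskiy, 2018), and reverse hypercontractivity (Mossel, Oleszkiewicz and Sen, 2013), which we use in the manner of Liu, van Handel and Verd\'u (2020).

Section \ref{sec:model} sets up the model. Section \ref{sec:est} defines the learnable strength and describes the estimator. Section \ref{sec:theory} states the main theorems and applies them to compositional first stages. Section \ref{sec:aux} contains the other consequences. Proofs are in the Appendix.

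\section{Linear Instrumental Variable Model}\label{sec:model}

We condition on the instruments $z_1,\dots,z_n$, which may take values in any space. The observations $W_i=(Y_i,X_i)^\top\in\R^2$ are independent and satisfy
\begin{equation}\label{eq:model}
Y_i=\beta X_i+\epsilon_i,\qquad X_i=\mu_i+v_i,\qquad \E\epsilon_i=\E v_i=0,
\end{equation}
where $\mu_i=f_0(z_i)$. Equivalently, $\E W_i=\mu_i(\beta,1)^\top$. There is one endogenous regressor and there are no controls.

\begin{Assumption}\label{ass:1}
\emph{(i)} $\beta$ lies in a compact interval $B$ of positive length. \emph{(ii)} $\Cov(W_i)\preceq\Omega$ for all $i$, where $\Omega$ is positive definite. \emph{(iii)} $\mu=(\mu_1,\dots,\mu_n)$ lies in a nonempty bounded set $M\subset\R^n$.
\end{Assumption}

Let $\cP(\beta,M)$ be the set of all distributions of the sample that satisfy (\ref{eq:model}) and Assumption \ref{ass:1} with coefficient $\beta$. The set $M$ is arbitrary. Typically it consists of the vectors $(f(z_i))_{i\le n}$ for $f$ in some function class, subject to a lower bound on their norm. The matrix $\Omega$ is treated as given until Section \ref{sec:unknown}.

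Two variances govern the problem:
\begin{equation}\label{eq:sigmaomega}
\sigma^2(\beta)=(1,-\beta)\,\Omega\,(1,-\beta)^\top,\qquad \omega^2(\beta)=\det\Omega/\sigma^2(\beta).
\end{equation}
If $\Cov(W_i)=\Omega$, then $\sigma^2(\beta)=\Var(\epsilon_i)$ and $\omega^2(\beta)=(1-\varrho^2)\Var(v_i)$, where $\varrho$ is the correlation of $\epsilon_i$ and $v_i$. So $\omega^2(\beta)$ is the variance of the \emph{purged regressor} $X_i-\epsilon_i\Cov(v_i,\epsilon_i)/\Var(\epsilon_i)$, whose mean is still $\mu_i$.

To measure the size of the first stage, fix $a>0$ such that
\begin{equation}\label{eq:lambda}
|\mu_i|\le a\,\omega(\beta)\ \text{ for all }\mu\in M,\ i\le n,\ \beta\in B,\qquad\text{and put}\quad \lambda=(1+4a^2)^{-1/2}.
\end{equation}
Note that $\lambda a\le1/2$. With weak instruments $a$ is small and $\lambda$ is close to one.

\medskip
\noindent{\bf Notation:} $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and inner product, $\|f\|_n^2=n^{-1}\sum_if(z_i)^2$, and $\Phi$ is the standard normal distribution function. For $c>0$ and $0<\eta<1$, let $cM=\{c\mu:\mu\in M\}$ and
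\[
M^\eta=\{c\mu:\ \mu\in M,\ |c-1|\le\eta\}.
\]
We also put
\[
b(\beta)=\Omega^{-1/2}(\beta,1)^\top,\qquad e(\beta)=\omega(\beta)b(\beta),\qquad e^\perp(\beta)=\Omega^{1/2}(1,-\beta)^\top/\sigma(\beta).
\]
The vectors $e(\beta)$ and $e^\perp(\beta)$ are orthonormal, and $\Omega^{-1/2}W_i$ has mean $\mu_ib(\beta)$.

\section{Learned Instrumental Variables Estimation}\label{sec:est}

A \emph{leave-one-out rule} is a vector $\delta=(\delta_1,\dots,\delta_n)$ of measurable real functions in which $\delta_i$ depends only on $(X_l)_{l\ne i}$. It may depend on the instruments in any way. Jackknife and cross-fitted predictions from any learner are examples. If the $X_i$ are independent with means $\mu_i$, the \emph{gain} of $\delta$ is
\begin{equation}\label{eq:gain}
\sum_{i=1}^n\E\big[X_i^2-(X_i-\delta_i)^2\big]=\E\big[2\langle\delta,\mu\rangle-\|\delta\|^2\big]=\|\mu\|^2-\E\|\delta-\mu\|^2 .
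\end{equation}

\begin{Definition}\label{def:Lambda}
The learnable strength of $M$ at noise level $\omega$ is
\[
\Lambda(M,\omega)=\sup_\delta\,\inf\big\{\|\mu\|^2-\E\|\delta-\mu\|^2\big\}.
\]
The supremum is over leave-one-out rules. The infimum is over $\mu\in M$ and all independent $X_1,\dots,X_n$ with $\E X_i=\mu_i$ and $\Var(X_i)\le\omega^2$.
\end{Definition}

This definition involves only a regression problem. Enlarging $M$ cannot increase $\Lambda$, and
\begin{equation}\label{eq:scaling}
0\le\Lambda(M,\omega)\le\inf_{\mu\in M}\|\mu\|^2,\qquad \Lambda(cM,c\omega)=c^2\Lambda(M,\omega).
\end{equation}

It is not enough to use a rule with large gain as the instrument. The rule must be applied to the purged regressor, which depends on $\beta$ and need not be independent of the structural error. Moreover, the gain is only an expectation, so the rule may be useless on most samples. We deal with these difficulties in a canonical experiment with binary responses, and then return to the original data.

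Fix $\eta\in(0,1)$, $\tau\in(0,\eta/16]$ and a reference value $\beta_0$. Write $\sigma_0,\omega_0,e_0,e_0^\perp$ for the quantities of Section \ref{sec:model} at $\beta_0$. The canonical experiment consists of independent pairs $(T_i,S_i)\in\{-1,1\}^2$ with
\begin{equation}\label{eq:canonical}
\pr(T_i=t,S_i=s)=\tfrac14\{1+\lambda\mu_i(At+\Delta s)\},\qquad A=\langle e_0,b(\beta)\rangle,\quad \Delta=\langle e_0^\perp,b(\beta)\rangle=\frac{\beta-\beta_0}{\sigma_0}.
\end{equation}
Here $T_i$ plays the role of the standardized purged regressor and $S_i$ that of the standardized residual. Let $X_i^\circ$ be the second coordinate of $\Omega^{1/2}(T_ie_0+S_ie_0^\perp)$. Then $\E X_i^\circ=\lambda\mu_i$ and $|X_i^\circ|/\tau\le\Gamma:=\sqrt{2\Omega_{22}}/\tau$. Put $L=\Lambda(\lambda M^{\eta/2},\omega_0)$, and let $\delta$ be a rule whose worst-case gain for this class and noise level is at least $(1-\tau)L$. All auxiliary randomness below is independent.

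\smallskip
Stage 1: Draw labels $D_i\in\{0,1,2\}$ with probabilities $1-2\tau,\tau,\tau$. Let $\widetilde T_i=T_i$ if $D_i=0$, and let $\widetilde T_i$ be a fair random sign otherwise. For each $j=1,2,\dots$, form $T^j$ by replacing each coordinate of $\widetilde T$, with probability $\tau$, by a new fair sign. The $j$th candidate instrument is $u^j=\delta(\omega_0T^j)/\|\delta(\omega_0T^j)\|$, with $0/0=0$.

\smallskip
Stage 2: Compute
\[
V_j=\frac1\tau\sum_{i:D_i=1}u_i^jX_i^\circ,\qquad H_j=\frac1\tau\sum_{i:D_i=2}u_i^jX_i^\circ,\qquad \pen(j)=2\Gamma\sqrt{\log(j+1)} .
\]
Let $\hat\jmath$ be the smallest maximizer of $V_j-2\pen(j)$. It exists because $|V_j|\le\Gamma\sqrt n$. The local estimator is $\beta_0+G/H$, where
\begin{equation}\label{eq:GH}
G=\frac{\sigma_0}{1-2\tau}\sum_{i:D_i=0}u_i^{\hat\jmath}S_i,\qquad H=H_{\hat\jmath}.
\end{equation}

Stage 3: By Lemma \ref{lem:transfer}, any mean squared error attainable in the canonical experiment is attainable from the original data, simultaneously for all error distributions allowed by Assumption \ref{ass:1}. We apply this on a grid of reference values, locate $\beta$ on the grid by tests, and average the nearby local estimators.

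\smallskip
Stages 1 and 2 use $\delta$ as a black box. Stage 3 relies on a minimax theorem. The construction establishes what is statistically attainable, and we make no claim about its computational cost.

\section{Minimax Theory}\label{sec:theory}

The constants in the next two theorems do not depend on $n$, $M$ or $a$.

\subsection{Lower Bound}

\begin{theorem}\label{thm:lower}
For each $\eta\in(0,1)$ there is $h_0>0$, depending only on $(\eta,\Omega,B)$, with the following property. For every $n$ and $M$, every interval $[\beta_0-h,\beta_0+h]\subset B$ with $0<h\le h_0$, and every estimator $\widehat\beta$,
\[
\sup_{|\beta-\beta_0|\le h}\ \sup_{P\in\cP(\beta,\lambda M^\eta)}\E_P(\widehat\beta-\beta)^2\ \ge\ \bigg[(1+\eta)\frac{\Lambda(M,\omega(\beta_0))}{\sigma^2(\beta_0)}+\frac{\pi^2}{h^2}\bigg]^{-1}.
\]
\end{theorem}

Only the part of the first stage that can be predicted out of sample carries information about $\beta$. In particular, uniformly consistent estimation is impossible when the learnable strength stays bounded, however large the concentration parameter is. The proof constructs bounded errors for which the score, after integrating out the first stage, is a sum of residuals weighted by leave-one-out posterior means.

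The scale perturbation cannot be omitted. If $M=\{\mu\}$, then $\Lambda=\|\mu\|^2$. But $v_i$ is then observed, and using it as a control variate gives a variance below $\sigma^2/\|\mu\|^2$ whenever $\varrho\neq0$. An arbitrarily small fixed uncertainty about the scale of $\mu$ removes this effect in the limit.

\subsection{Attainability}

\begin{theorem}\label{thm:upper}
For each $\eta\in(0,1)$ there is $C$, depending only on $(\eta,\Omega,B)$, with the following property. For every $n$ and $M$ there is an estimator $\widehat\beta$ such that
\[
\sup_{P\in\cP(\beta,M)}\E_P(\widehat\beta-\beta)^2\ \le\ (1+\eta)\,\frac{\sigma^2(\beta)}{\Lambda(\lambda M^\eta,\omega(\beta))}
\]
for every $\beta\in B$ with $\Lambda(\lambda M^\eta,\omega(\beta))\ge C$.
\end{theorem}

One estimator attains the bound at all such $\beta$, although the relevant noise level depends on $\beta$. When $a$ is small, the factor $\lambda$ can be absorbed into the perturbation. If also $\Lambda$ is large, the two theorems place the local minimax risk over $M^\eta$ between $\sigma^2/\Lambda(M,\omega)$ and $\sigma^2/\Lambda(M^{3\eta},\omega)$, up to factors $1+O(\eta)$. This is the precise meaning of (\ref{eq:slogan}). In the applications $\Omega$ and $B$ are fixed, and we use the following terminology.

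\begin{Definition}\label{def:amv}
A sequence of functions $\mathcal V_n(\beta)>0$ is the asymptotic minimax variance for $M_n$ if
\[
\inf_{\widehat\beta}\ \sup_{\beta\in B'}\ \sup_{P\in\cP(\beta,M_n)}\frac{\E_P(\widehat\beta-\beta)^2}{\mathcal V_n(\beta)}\ \longrightarrow\ 1
\]
for every interval $B'\subset B$ of positive length, including $B$ itself.
\end{Definition}

\subsection{Theoretical Benefits of Deep First Stages}\label{sec:deep}

Let $\cF$ be the compositional class used by Schmidt-Hieber (2020) and Liu, Shang and Cheng (2020). Its elements are $f=g_{L_*}\circ\dots\circ g_0$, where $g_l:[-1,1]^{d_l}\to[-1,1]^{d_{l+1}}$, $d_0=d$ and $d_{L_*+1}=1$. Each component of $g_l$ depends on at most $t_l$ variables and is $(p_l,C_0)$-H\"older smooth. This means that its derivatives of order less than $p_l$ are bounded by $C_0$, and those of the highest such order are H\"older continuous with the remaining exponent and constant $C_0$. All parameters are fixed and finite, $C_0\ge2$, and $t_l\le\min(d_0,\dots,d_l)$. Put
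\[
\gamma=\frac{p^*}{t^*}=\min_l\frac{p_l\prod_{s>l}(p_s\wedge1)}{t_l},\qquad r_n=n^{-\gamma/(2\gamma+1)},
\]
where $p^*$ and $t^*$ are the numerator and denominator at a minimizing layer. Let the $z_i$ be independent and uniform on $[-1,1]^d$, and consider first stages of strength at least $\rho_n$:
\[
M_n=\big\{(f(z_i))_{i\le n}:\ f\in\cF,\ \|f\|_n\ge\rho_n,\ \|f\|_\infty\le\alpha_n\big\}.
\]

\begin{theorem}\label{thm:deep}
Suppose $\alpha_n\to0$, $\rho_n/\alpha_n\to0$ and $n\rho_n^2\to\infty$. The following hold for almost every sequence of instruments.

\emph{(i)} If $\rho_n/r_n\to\infty$, the asymptotic minimax variance is the classical bound $\sigma^2(\beta)/(n\rho_n^2)$.

\emph{(ii)} If $\rho_n=O(r_n)$, then for every interval $B'\subset B$ of positive length,
\[
\liminf_{n\to\infty}\ \inf_{\widehat\beta}\ \sup_{\beta\in B'}\ \sup_{P\in\cP(\beta,M_n)}\frac{n\rho_n^2}{\sigma^2(\beta)}\E_P(\widehat\beta-\beta)^2>1 .
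\]
The left side is infinite if $\rho_n/r_n\to0$.
\end{theorem}

Up to logarithms, $r_n$ is the rate of the network first stage in Theorem 1 of Liu, Shang and Cheng (2020). So the range of strengths in which that first stage has vanishing relative error is, up to logarithms, the whole range in which any method can reach the classical bound. The next example shows that the advantage over series, kernel and ridge first stages is of first order when instruments are weak.

\begin{Example}\label{ex:linear}
(Single-index first stage) Take $L_*=1$, $d_1=1$, $(t_0,t_1)=(d,1)$, $p_1=p$, and $p_0$ so large that $\gamma=p$. Let $d\ge3$ and, under the conditions of Theorem \ref{thm:deep},
\[
n^{-p/(2p+1)}\ll\rho_n\ll n^{-2p/(4p+d)} .
\]
Then the classical bound is attainable. In contrast, the best worst-case gain over $M_n$ among leave-one-out rules that are linear in the responses tends to zero in probability.
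\end{Example}

\section{Some Auxiliary Results}\label{sec:aux}

\subsection{Many Unstructured Instruments}

Let $\Pi$ be the projection onto the span of $K$ linearly independent instrument vectors, let $\varpi_n=\max_i\Pi_{ii}$, and let
\[
M_n=\{\mu:\ \Pi\mu=\mu,\ \|\mu\|^2\ge m,\ \max_i|\mu_i|\le\alpha_n\}.
\]

\begin{theorem}\label{thm:many}
Suppose $K\to\infty$, $m^2/K\to\infty$, $\varpi_n\to0$, $\alpha_n\to0$ and $(m/K)\varpi_n\log n=o(\alpha_n^2)$. Then the asymptotic minimax variance is
\[
\sigma^2(\beta)\Big(\frac1m+\frac{\omega^2(\beta)K}{m^2}\Big).
\]
\end{theorem}

This is the LIML variance of Bekker (1994) for $K/n\to0$. The theorem imposes no invariance or other restriction on the estimator, and the bound is attained uniformly over heteroskedastic errors with two moments. If $\varpi_n=O(K/n)$, a suitable $\alpha_n$ exists whenever $K=o(n)$ and $m=o(n/\log n)$.

\subsection{One Relevant Instrument Among Many}

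Let $\varphi_1,\dots,\varphi_K\in\R^n$ be orthonormal, with entries that are uniformly $O(n^{-1/2})$, and let $K\to\infty$. For fixed $\kappa>0$ put $m=\kappa\log K$ and
\[
M_n=\{c\sqrt m\,\varphi_j:\ j\le K,\ 1\le|c|\le2\}.
\]

\begin{theorem}\label{thm:sparse}
\emph{(i)} If $\kappa>2\omega^2(\beta)$ for all $\beta\in B$, the asymptotic minimax variance is the classical bound $\sigma^2(\beta)/m$.

\emph{(ii)} If $\kappa<2\omega^2(\beta_0)$ at an interior point $\beta_0$ of $B$, the minimax mean squared error over any neighborhood of $\beta_0$ stays bounded away from zero.
\end{theorem}

The threshold is $\kappa=2(1-\varrho^2)\Omega_{22}$. The proof of (ii) also shows that $\Lambda(M_n,\sqrt{\Omega_{22}})\to0$ when $\kappa<2\Omega_{22}$. Between these two values, no leave-one-out first stage fitted to $X$ alone has a nonvanishing worst-case gain, yet $\beta$ can be estimated as precisely as if the relevant instrument were known.

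\subsection{Unknown Error Covariance}\label{sec:unknown}

\begin{Assumption}\label{ass:2}
$\Omega$ lies in a known compact set of positive definite matrices, $\E\|W_i\|^4$ is bounded by a fixed constant, and the entries of $n^{-1}\sum_i\E W_iW_i^\top-\Omega$ are bounded by a given sequence tending to zero.
\end{Assumption}

With suitable constants, this covers homoskedastic errors with weak instruments. It also covers the distributions used to prove Theorem \ref{thm:lower}, which are bounded and satisfy $\E W_iW_i^\top=\Omega$.

\begin{theorem}\label{thm:adapt}
Suppose $\sup_{\mu\in M_n}\max_i|\mu_i|\le\alpha_n\to0$, and fix $\eta\in(0,1)$. There are a constant $C$ and estimators not depending on $\Omega$ such that, for all large $n$,
\[
\E_P(\widehat\beta-\beta)^2\le(1+\eta)\,\sigma^2(\beta)/\Lambda(M_n^\eta,\omega(\beta))
\]
whenever $P\in\cP(\beta,M_n)$ satisfies Assumption \ref{ass:2} and $\Lambda(M_n^\eta,\omega(\beta))\ge C$.
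\end{theorem}

\section*{References}
{\small\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep0pt}
\item Amemiya, T. (1974). The nonlinear two-stage least-squares estimator. \emph{J. Econometrics} 2.
\item Anderson, T. W., Kunitomo, N. and Matsushita, Y. (2010). On the asymptotic optimality of the LIML estimator with possibly many instruments. \emph{J. Econometrics} 157.
\item Angrist, J. and Frandsen, B. (2022). Machine labor. \emph{J. Labor Economics} 40.
\item Angrist, J., Imbens, G. and Krueger, A. (1999). Jackknife instrumental variables estimation. \emph{J. Applied Econometrics} 14.
\item Bekker, P. (1994). Alternative approximations to the distributions of instrumental variable estimators. \emph{Econometrica} 62.
\item Belloni, A., Chen, D., Chernozhukov, V. and Hansen, C. (2012). Sparse models and methods for optimal instruments with an application to eminent domain. \emph{Econometrica} 80.
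\item Cesa-Bianchi, N. and Lugosi, G. (2006). \emph{Prediction, Learning, and Games}. Cambridge University Press.
\item Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \emph{J. Econometrics} 34.
\item Chamberlain, G. and Imbens, G. (2004). Random effects estimators with many instrumental variables. \emph{Econometrica} 72.
\item Chao, J. and Swanson, N. (2005). Consistent estimation with a large number of weak instruments. \emph{Econometrica} 73.
\item Chen, J., Chen, D. L. and Lewis, G. (2020). Mostly harmless machine learning: learning optimal instruments in linear IV models. arXiv:2011.06158.
\item Chioda, L. and Jansson, M. (2009). Optimal invariant inference when the number of instruments is large. \emph{Econometric Theory} 25.
\item Fan, K. (1953). Minimax theorems. \emph{Proc. Natl. Acad. Sci. USA} 39.
\item Gill, R. and Levit, B. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1.
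\item Hahn, J. (2002). Optimal inference with many instruments. \emph{Econometric Theory} 18.
\item Hartford, J., Lewis, G., Leyton-Brown, K. and Taddy, M. (2017). Deep IV: a flexible approach for counterfactual prediction. \emph{ICML}.
\item Kleibergen, F. (2002). Pivotal statistics for testing structural parameters in instrumental variables regression. \emph{Econometrica} 70.
\item Koles\'ar, M. (2018). Minimum distance approach to inference with many instruments. \emph{J. Econometrics} 204.
\item K\"orner, J. and Marton, K. (1977). Comparison of two noisy channels. In \emph{Topics in Information Theory}. North-Holland.
\item Liu, J., van Handel, R. and Verd\'u, S. (2020). Second-order converses via reverse hypercontractivity. \emph{Math. Stat. Learn.} 2.
\item Liu, R., Shang, Z. and Cheng, G. (2020). On deep instrumental variables estimate. arXiv:2004.14954.
\item Makur, A. and Polyanskiy, Y. (2018). Comparison of channels: criteria for domination by a symmetric channel. \emph{IEEE Trans. Inform. Theory} 64.
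\item Mikusheva, A. and Sun, L. (2022). Inference with many weak instruments. \emph{Rev. Econ. Stud.} 89.
\item Mikusheva, A. and Sun, L. (2024). Weak identification with many instruments. \emph{Econometrics J.} 27.
\item Moreira, M. (2003). A conditional likelihood ratio test for structural models. \emph{Econometrica} 71.
\item Mossel, E., Oleszkiewicz, K. and Sen, A. (2013). On reverse hypercontractivity. \emph{Geom. Funct. Anal.} 23.
\item Newey, W. (1990). Efficient instrumental variables estimation of nonlinear models. \emph{Econometrica} 58.
\item Schmidt-Hieber, J. (2020). Nonparametric regression using deep neural networks with ReLU activation function. \emph{Ann. Statist.} 48.
\item van der Vaart, A. and Wellner, J. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\end{list}}

\section*{Appendix}
\setcounter{subsection}{0}\renewcommand{\thesubsection}{A.\arabic{subsection}}
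\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}

\subsection{Some Preliminary Lemmas}

The first lemma says that, up to the factor $\lambda$, observations whose density is linear in their mean are least favorable under a covariance bound. Its second step is a less noisy comparison, carried out one observation at a time.

\begin{lemma}\label{lem:transfer}
Let $Q$ be a symmetric probability measure on $\{x\in\R^k:\|x\|^2\le2\}$ with $\int xx^\top dQ=I$. Let $a>0$ and $\lambda=(1+4a^2)^{-1/2}$. On a set $\Theta$, let $\nu_1,\dots,\nu_n$ be $\R^k$-valued functions with $\|\nu_i\|\le a$, let $U_1,\dots,U_J$ take values in a compact interval $\mathcal J$, and let $g$ be a real function. Fix $I_1,\dots,I_J\subset\{1,\dots,n\}$. Given $\theta$, let $R_i^\circ$ be independent with laws $(1+\lambda\langle\nu_i(\theta),x\rangle)Q(dx)$. Suppose that
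\begin{equation}\label{eq:bayes}
\sum_j\E\Var(U_j\mid R_i^\circ,\ i\in I_j)\le\E g\quad\text{under every finitely supported prior on }\Theta .
\end{equation}
Then there are measurable $\mathcal J$-valued functions $d_j$ such that
\[
\sum_j\E\big[d_j\big((R_i)_{i\in I_j}\big)-U_j(\theta)\big]^2\le g(\theta)
\]
for all $\theta\in\Theta$ and all independent $R_i$ with $\E R_i=\nu_i(\theta)$ and $\Cov(R_i)\preceq I$.
\end{lemma}

Condition (\ref{eq:bayes}) holds, in particular, if some possibly randomized estimators based on $(R_i^\circ)_{i\in I_j}$ have total risk at most $g(\theta)$ for every $\theta$.

\begin{proof}
\textbf{Step 1:} Round each coordinate of each $R_i$ independently and without bias to one of its two neighbors in $2a\mathbb Z$. The result $R_i'$ has mean $\nu_i(\theta)$ and covariance at most $(1+a^2)I$, and it lies in a countable set. The $\mathcal J$-valued rules on this set form a convex, compact, metrizable space in the product topology. For each pair consisting of $\theta$ and an allowed law of $(R_i')$, the risk minus $g(\theta)$ is convex in the rule, and it is continuous by dominated convergence.

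By the minimax theorem (Fan, 1953), the minimum over rules of the supremum of these functions equals the supremum, over finitely supported priors on pairs, of the minimal average. It therefore suffices to prove (\ref{eq:bayes}) for such priors with $R_i'$ in place of $R_i^\circ$. Averaging the resulting rule over the rounding gives a function of the $R_i$ and does not increase the risk.

\textbf{Step 2:} Fix such a prior and a target $U=U_j$. Generate all $R_i'$ and $R_i^\circ$ independently given the pair. We show that replacing a single $R_i^\circ$ by $R_i'$ cannot increase the Bayes risk. Condition on the other observations in use. Under the resulting posterior, let $c=\Cov(U,\nu_i)\in\R^k$ and $\bar\nu=\E\nu_i$.

We have $\Cov(U,R_i')=c$ and $\Cov(R_i')\preceq(1+2a^2)I$. So linear prediction from $R_i'$ reduces the mean squared error by at least $\|c\|^2/(1+2a^2)$. On the other hand, Bayes' formula gives
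\[
\E(U\mid R_i^\circ=x)-\E U=\frac{\lambda\langle c,x\rangle}{1+\lambda\langle\bar\nu,x\rangle}.
\]
By the symmetry of $Q$, the reduction from observing $R_i^\circ$ is exactly
\[
\int\frac{\lambda^2\langle c,x\rangle^2}{1+\lambda\langle\bar\nu,x\rangle}\,dQ=\int\frac{\lambda^2\langle c,x\rangle^2}{1-\lambda^2\langle\bar\nu,x\rangle^2}\,dQ\le\frac{\lambda^2\|c\|^2}{1-2\lambda^2a^2}=\frac{\|c\|^2}{1+2a^2}.
\]
Making the replacement for each $i\in I_j$ in turn completes the proof.
\end{proof}

The next lemma is a form of the reverse hypercontractive inequality of Mossel, Oleszkiewicz and Sen (2013). We prove the version that we need.

\begin{lemma}\label{lem:rhc}
Let $(x_i,y_i)$, $i\le n$, be independent pairs with finite ranges. Suppose that each joint law is at least $\vartheta\in(0,1)$ times the product of its marginals. Then for all sets $E$ and $F$,
\[
\pr(x\in E,\ y\in F)\ge\{\pr(x\in E)\,\pr(y\in F)\}^{1/\vartheta}.
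\]
\end{lemma}

\begin{proof}
We prove that $\E[f(x)g(y)]\ge(\E f^\vartheta\,\E g^\vartheta)^{1/\vartheta}$ for all $f,g\ge0$. This passes from one pair to $n$ pairs by conditioning on the first pair and using induction. So take $n=1$, normalize $\E g=1$, and put $s=\vartheta/(1-\vartheta)$. For $z\ge0$,
\begin{equation}\label{eq:onepoint}
\{(1-\vartheta)z+\vartheta\}^{-s}\le1+\frac s\vartheta(1-z^\vartheta)+s\vartheta(z-1).
\end{equation}
Indeed, both sides have the same value and derivative at $z=1$. Their second derivatives are $s(1-\vartheta)\{(1-\vartheta)z+\vartheta\}^{-s-2}$ and $s(1-\vartheta)z^{\vartheta-2}$. The first is at most the second, because $(1-\vartheta)z+\vartheta\ge z^{1-\vartheta}$ and $(1-\vartheta)(s+2)=2-\vartheta$.

By hypothesis, $\bar g(x):=\E[g(y)\mid x]=\vartheta+(1-\vartheta)\mathcal Kg(x)$ for a Markov kernel $\mathcal K$ that carries the law of $x$ to the law of $y$. Jensen's inequality, (\ref{eq:onepoint}) and the convexity of $z\mapsto z^{-s/\vartheta}$ give
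\[
\E\bar g^{-s}\le\E\{(1-\vartheta)g+\vartheta\}^{-s}\le1+\frac s\vartheta(1-\E g^\vartheta)\le(\E g^\vartheta)^{-s/\vartheta}.
\]
By H\"older's inequality, $\E f^\vartheta\le(\E f\bar g)^\vartheta(\E\bar g^{-s})^{1-\vartheta}\le(\E[f(x)g(y)])^\vartheta/\E g^\vartheta$.
\end{proof}

\begin{lemma}\label{lem:entropy}
Suppose $|\mu_i|\le a\omega$ on $M$, and $M$ contains a Euclidean $\varepsilon$-net with $\mathcal N$ points. Then
\[
\Lambda(M,\omega)\ge\inf_{\mu\in M}\|\mu\|^2-\varepsilon^2-8(\omega/\lambda)^2\log\mathcal N .
\]
\end{lemma}

\begin{proof}
For outcomes and expert forecasts in $[-c,c]$, the exponentially weighted average forecaster has cumulative squared loss within $8c^2\log\mathcal N$ of the best of $\mathcal N$ experts (Cesa-Bianchi and Lugosi, 2006, Section 3.3). Apply it to independent outcomes $\pm\omega/\lambda$ with means $\mu_i$, with the net as experts. Each forecast $\delta_i$ uses only earlier outcomes, so taking expectations gives $\E\|\delta-\mu\|^2\le\varepsilon^2+8(\omega/\lambda)^2\log\mathcal N$. Now use Lemma \ref{lem:transfer} with $Q$ uniform on $\{-1,1\}$, $\nu_i=\mu_i/\omega$, $U_i=\mu_i$ and $I_i=\{l:l\ne i\}$.
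\end{proof}

\subsection{The Canonical Experiment}

Here and in the proof of Theorem \ref{thm:upper}, $C$ denotes constants depending only on $(\tau,\Omega,B)$. They can be chosen uniformly for $\Omega$ in a compact set of positive definite matrices. By uniform continuity there is $h\in(0,1]$ such that, whenever $\beta\in B$ and $|\beta-\beta_0|\le h$,
\begin{equation}\label{eq:h}
|\omega_0A-1|\le\tau,\qquad|\omega(\beta)/\omega_0-1|\le\tau,\qquad\sigma_0\le(1+\tau)\sigma(\beta),\qquad h\Gamma\le\sigma_0 .
\end{equation}

\begin{lemma}\label{lem:local}
Let $\mu\in M$ and $\beta\in B$, and let $\beta_0$ be within distance $1$ of $B$. With $G,H$ from (\ref{eq:GH}), put $\xi=G-(\beta-\beta_0)H$.

\emph{(i)} $\pr(|\xi|\ge x)\le2e^{-x^2/C}$ for all $x>0$.

\emph{(ii)} If $|\beta-\beta_0|\le h$, then $\E\xi^2\le\sigma_0^2/(1-2\tau)^2$.

\emph{(iii)} If $|\beta-\beta_0|\le h$ and $L\ge C$, then $\pr\big(H<(1-7\tau)\sqrt L\big)\le C/L^2$.
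\end{lemma}

\begin{proof}
Write $m_i=\lambda\mu_i$.

\textbf{Step 1: The estimating equation.} We have $\xi=\sum_iu_i^{\hat\jmath}\xi_i$, where
\[
\xi_i=\frac{\sigma_0S_i1\{D_i=0\}}{1-2\tau}-(\beta-\beta_0)\frac{X_i^\circ1\{D_i=2\}}{\tau}.
\]
Let $\mathcal G$ be generated by all $\widetilde T_i$, $1\{D_i=1\}$, $X_i^\circ1\{D_i=1\}$, and the randomness used to form the $T^j$ from $\widetilde T$. Then $u^{\hat\jmath}$ is $\mathcal G$-measurable with norm at most one, and the $\xi_i$ are independent given $\mathcal G$. On $\{D_i=1\}$ we have $\xi_i=0$. For $t=\pm1$, (\ref{eq:canonical}) gives
\[
\E\big[\xi_i1\{\widetilde T_i=t,\ D_i\ne1\}\big]=\sigma_0\Delta m_i/2-(\beta-\beta_0)m_i/2=0 .
\]
Hence $\E(\xi_i\mid\mathcal G)=0$. Since $|\xi_i|\le C$, Hoeffding's inequality gives (i). If $|\beta-\beta_0|\le h$, then $|\xi_i|\le\sigma_0/(1-2\tau)$ by (\ref{eq:h}), which gives (ii).

\textbf{Step 2: One candidate is sometimes strong.} From now on $|\beta-\beta_0|\le h$ and $L$ is large. For fixed $j$, the variables $\omega_0T_i^j$ are independent, with variance at most $\omega_0^2$ and mean $cm_i$, where
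\[
c=(1-\tau)(1-2\tau)\omega_0A\in[1-4\tau,1+\tau].
\]
Their mean vector lies in $\lambda M^{\eta/2}$, so $\delta=\delta(\omega_0T^j)$ has gain at least $(1-\tau)L$. Define
\[
w_i^j=\frac{m_i}{1+cm_iT_i^j/\omega_0},\qquad\Psi_j=\langle u^j,w^j\rangle .
\]
Then $\E w_i^j=m_i$, and $w_i^j$ is independent of $\delta_i$ by the leave-one-out property. Therefore
\[
(1-\tau)L\le\E\big[2c\langle\delta,w^j\rangle-\|\delta\|^2\big]\le c^2\,\E(\Psi_j)_+^2,
\]
and so $\E(\Psi_j)_+^2\ge(1-3\tau)L$. Put $\ell_0=(1-3\tau)\sqrt L\ge1$. There is $\ell\ge\ell_0$ such that
\begin{equation}\label{eq:rare}
\pr(\Psi_1\ge\ell)\ge p:=\tau/(2\ell^3).
\end{equation}
Otherwise $\E(\Psi_1)_+^2\le\ell_0^2+\int_{\ell_0}^\infty\tau\ell^{-2}d\ell\le(1+\tau)\ell_0^2<(1-3\tau)L$.

\textbf{Step 3: Some early candidate is almost always strong.} The pairs $(\widetilde T_i,T_i^1)$ satisfy the hypothesis of Lemma \ref{lem:rhc} with $\vartheta=\tau/2$. Let $q_0=(p\ell^{-4})^{2/\tau}$, and let $E$ be the event that $\pr(\Psi_1\ge\ell\mid\widetilde T)<q_0$. Since $\Psi_1$ is a function of $T^1$, Lemma \ref{lem:rhc} and (\ref{eq:rare}) give
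\[
q_0\ge\pr(E,\ \Psi_1\ge\ell)\ge(p\,\pr(E))^{2/\tau}.
\]
Thus $\pr(E)\le\ell^{-4}$. Given $\widetilde T$, the $\Psi_j$ are independent and identically distributed. With $J=\lceil\ell/q_0\rceil$, it follows that
\begin{equation}\label{eq:list}
\pr\Big(\max_{j\le J}\Psi_j<\ell\Big)\le\ell^{-4}+e^{-\ell},\qquad\pen(J)\le C\sqrt{\log\ell}.
\end{equation}

\textbf{Step 4: Validation finds a strong candidate.} Given $D_i=1$ or $D_i=2$, the sign $T_i^j$ is fair and independent of $X_i^\circ$. So for $k=1,2$,
\[
\E\big[\tau^{-1}X_i^\circ1\{D_i=k\}\mid T_i^j=t\big]=\frac{m_i/2}{\pr(T_i^j=t)}=\frac{m_i}{1+cm_it/\omega_0}.
\]
Given $T^j$, each of $V_j$ and $H_j$ is therefore a sum of independent terms bounded by $\Gamma|u_i^j|$, with total mean $\Psi_j$. By Hoeffding's inequality and a union bound,
\[
\max(|V_j-\Psi_j|,|H_j-\Psi_j|)\le\pen(j)+\tau\ell\quad\text{for all }j\ge1,
\]
except with probability at most $4\sum_j(j+1)^{-2}e^{-\tau^2\ell^2/(2\Gamma^2)}$. Suppose this holds and $\Psi_j\ge\ell$ for some $j\le J$. Then
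\[
H\ge V_{\hat\jmath}-2\pen(\hat\jmath)-2\tau\ell\ge V_j-2\pen(j)-2\tau\ell\ge(1-3\tau)\ell-3\pen(J).
\]
For $L\ge C$ the right side is at least $(1-4\tau)\ell\ge(1-7\tau)\sqrt L$. By (\ref{eq:list}), the total exceptional probability is at most $C\ell^{-4}\le C/L^2$. This proves (iii).
\end{proof}

\subsection{Proof of Results in Section \ref{sec:theory}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lower}}]
Let $Q$ be uniform on the circle of radius $\sqrt2$ in $\R^2$, and let $Q_1$ be the law of one coordinate. Write $\omega_0=\omega(\beta_0)$ and fix $L'>\Lambda(M,\omega_0)$.

\textbf{Step 1: A prior under which prediction is hard.} Given $\mu$, put $m_i=\lambda\mu_i/\omega_0$, and let $t_i$ be independent with laws $(1+m_it)Q_1(dt)$. There is a finitely supported prior on $M$ under which
\begin{equation}\label{eq:hardprior}
\sum_i\E\big[\E(\mu_i\mid t_l,\ l\ne i)^2\big]<L'.
\end{equation}
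Otherwise (\ref{eq:bayes}) would hold for $Q_1$ with $\nu_i=\mu_i/\omega_0$, $U_i=\mu_i$, $I_i=\{l:l\ne i\}$ and $g(\mu)=\|\mu\|^2-L'$. Lemma \ref{lem:transfer} would then give $\Lambda(M,\omega_0)\ge L'$.

\textbf{Step 2: A submodel.} Given $(\beta,\mu)$, let $R_i$ be independent with laws $(1+m_i\langle e(\beta),x\rangle)Q(dx)$, and put $W_i=\Omega^{1/2}R_i$. The density is positive since $|m_i|\le\lambda a\le1/2$. We have
\[
\E W_iW_i^\top=\Omega,\qquad\E W_i=\lambda\frac{\omega(\beta)}{\omega_0}\mu_i(\beta,1)^\top .
\]
If $h_0$ is small, this distribution belongs to $\cP(\beta,\lambda M^\eta)$ for all $|\beta-\beta_0|\le h$.

\textbf{Step 3: Its Fisher information.} Integrate $\mu$ out under the prior from Step 1. Put $t_i=\langle e(\beta),R_i\rangle$ and $s_i=\langle e^\perp(\beta),R_i\rangle$. Under $\beta$, the pair $(\mu,t)$ has the law in Step 1. Given $t$, the $s_i$ are independent and symmetric, and they are independent of $\mu$. Since $e'(\beta)=\{\omega(\beta)/\sigma(\beta)\}e^\perp(\beta)$, differentiating the mixture density gives the score
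\[
\frac{\omega(\beta)}{\sigma(\beta)}\sum_is_i\frac{\E_\mu\big[m_i\prod_{l\ne i}(1+m_lt_l)\big]}{\E_\mu\prod_l(1+m_lt_l)}=\frac{\omega(\beta)}{\sigma(\beta)}\sum_i\frac{s_i\bar m_i}{1+\bar m_it_i}.
\]
Here $\E_\mu$ is the prior average and $\bar m_i=\E(m_i\mid t_l,\ l\ne i)$. The summands are orthogonal. Given the other observations, $R_i$ has density $1+\bar m_it_i$ with respect to $Q$. So the conditional second moment of the $i$th summand is
\[
\bar m_i^2\int\frac{s^2}{1+\bar m_it}\,dQ=\bar m_i^2\int\frac{s^2}{1-\bar m_i^2t^2}\,dQ\le\frac{\bar m_i^2}{1-2\lambda^2a^2}\le\frac{\bar m_i^2}{\lambda^2}.
\]
By (\ref{eq:hardprior}), the Fisher information satisfies
\[
I(\beta)\le\frac{\omega^2(\beta)L'}{\sigma^2(\beta)\omega_0^2}\le(1+\eta)\frac{L'}{\sigma^2(\beta_0)}
\]
when $h_0$ is small. The van Trees inequality (Gill and Levit, 1995) bounds the Bayes risk below by the reciprocal of $\E I(\beta)$ plus the Fisher information of the prior on $\beta$. For the prior density $h^{-1}\cos^2\{\pi(\beta-\beta_0)/(2h)\}$ on $[\beta_0-h,\beta_0+h]$, the latter is $\pi^2/h^2$. Now let $L'\downarrow\Lambda(M,\omega_0)$.
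\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:upper}}]
Let $N=\lceil1/\tau\rceil$ and $h_1=h/(N+3)$, with $h$ from (\ref{eq:h}). Consider the grid points $\beta_k=kh_1$ within distance $h$ of $B$. There are at most $C$ of them. Put $L_k=\Lambda(\lambda M^{\eta/2},\omega(\beta_k))$.

For $\beta_0=\beta_k$, the experiment (\ref{eq:canonical}) is that of Lemma \ref{lem:transfer} with $\theta=(\beta,\mu)$, $\nu_i=\mu_ib(\beta)$, and $Q$ uniform on the four points $\pm e_0\pm e_0^\perp$. The original data enter that lemma as $R_i=\Omega^{-1/2}W_i$.

\textbf{Step 1: Local estimators.} Suppose $L_k\ge C$. In the canonical experiment, project $\beta_k+G/H$ onto $B$, using any point of $B$ if $H\le0$. When $H>0$ the error is at most $|\xi|/H$. By Lemma \ref{lem:local}(ii) and (iii), for $\beta\in B$ with $|\beta-\beta_k|\le h$ the risk is at most
\begin{equation}\label{eq:localrisk}
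\frac{\sigma^2(\beta_k)}{(1-2\tau)^2(1-7\tau)^2L_k}+\frac C{L_k^2}.
\end{equation}
Lemma \ref{lem:transfer} gives a $B$-valued estimator $\widehat\beta_k$, based on the original data, with the same bound over $\cP(\beta,M)$ for these $\beta$. If $L_k<C$, let $\widehat\beta_k$ be any point of $B$.

\textbf{Step 2: Tests.} In the canonical experiment, accept $k$ if $H\ge\sqrt{L_k}/2$ and $|G|\le h_1H$. If $|\beta-\beta_k|\le h_1/2$, rejection implies $H<\sqrt{L_k}/2$ or $|\xi|\ge h_1\sqrt{L_k}/4$. If $|\beta-\beta_k|\ge2h_1$, acceptance implies $|\xi|\ge h_1\sqrt{L_k}/2$. By Lemma \ref{lem:local}(i) and (iii), both error probabilities are at most $C/L_k^2$. This bound is trivial when $L_k$ is small.

Apply Lemma \ref{lem:transfer} on the union of these two ranges of $\beta$, with the indicator of the first range as the target, and threshold the resulting estimator at $1/2$. This gives a test based on the original data whose error probabilities are at most $4C/L_k^2$.

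\textbf{Step 3: Combination.} Among the accepted $k$ with $\beta_k$ within distance $h_1$ of $B$, let $\tilde k$ maximize $L_k$. If none is accepted, take any $k$ in that range. Define
\[
\widehat\beta=\frac1{2N+1}\sum_{|k-\tilde k|\le N}\widehat\beta_k .
\]
Fix $\beta\in B$ such that $L(\beta):=\Lambda(\lambda M^\eta,\omega(\beta))$ is large, and let $\beta_{k^*}$ be the nearest grid point. If $|\beta_k-\beta|\le h$, then $c=\omega(\beta)/\omega(\beta_k)$ satisfies $cM^{\eta/2}\subset M^\eta$. So (\ref{eq:scaling}) gives $L_k\ge L(\beta)/(1+\tau)^2$.

The event $|\tilde k-k^*|>2$ requires that $k^*$ be rejected, or that some $k$ with $|\beta_k-\beta|\ge2h_1$ and $L_k\ge L_{k^*}$ be accepted. Its probability is therefore at most $C/L(\beta)^2$. Outside this event,
\[
|\widehat\beta-\beta|\le\frac1{2N+1}\sum_{|k-k^*|\le N+2}|\widehat\beta_k-\beta| .
\]
The index set is now deterministic, and each of its grid points is within $h$ of $\beta$. Minkowski's inequality, (\ref{eq:h}) and (\ref{eq:localrisk}) yield
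\[
\big\{\E(\widehat\beta-\beta)^2\big\}^{1/2}\le\frac{2N+5}{2N+1}\cdot\frac{(1+\tau)^2}{(1-2\tau)(1-7\tau)}\cdot\frac{\sigma(\beta)}{\sqrt{L(\beta)}}+\frac C{L(\beta)} .
\]
Take $\tau$ to be a small multiple of $\eta$, and then take the threshold for $L(\beta)$ large.
\end{proof}

In the applications $\sup_{\mu\in M_n}\max_i|\mu_i|\to0$, so we may take $\lambda\to1$. Fix $\eta\in(0,1/3]$. For large $n$ we have $\lambda M^{\eta/2}\subset M^\eta$ for any set $M$. Theorems \ref{thm:upper} and \ref{thm:lower}, applied with $\eta/2$, then give two facts.
\begin{itemize}
\item[(U)] If $\inf_{\beta\in B}\Lambda(M_n^\eta,\omega(\beta))\to\infty$, some estimator has risk at most $(1+\eta)\sigma^2(\beta)/\Lambda(M_n^\eta,\omega(\beta))$ on $\cP(\beta,M_n)$, for all $\beta\in B$ and large $n$.
\item[(L)] If $(M_n')^\eta\subset M_n$, the lower bound of Theorem \ref{thm:lower} holds for the model $M_n$ with $\Lambda(M_n',\omega(\beta_0))$, for large $n$.
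\end{itemize}
To identify an asymptotic minimax variance we let $n\to\infty$, then $h\to0$, then $\eta\to0$. Each proposed $\mathcal V_n$ tends to zero and has an equicontinuous logarithm on $B$. So neither the term $\pi^2/h^2$ nor the variation of $\mathcal V_n$ near $\beta_0$ affects the limit. To bound $\Lambda$ from above, we may take the noise to be $N(0,\omega^2)$, allow the rule to use all responses, and average over a prior. The average gain is then at most $\E\|\E(\mu\mid X)\|^2$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:deep}}]
(i) A $p$-H\"older ball in $t$ variables has supremum-norm entropy $O(\varepsilon^{-t/p})$ (van der Vaart and Wellner, 1996, Theorem 2.7.1). Put $q_l=\prod_{s>l}(p_s\wedge1)$. An error $\varepsilon^{1/q_l}$ in layer $l$ changes the composition by $O(\varepsilon)$, so $\cF$ has entropy $O(\varepsilon^{-1/\gamma})$. Hence $M_n^\eta$ contains a $\sqrt n\,r_n$-net of log-cardinality $O(r_n^{-1/\gamma})=O(nr_n^2)$. Lemma \ref{lem:entropy} gives
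\[
\Lambda(M_n^\eta,\omega(\beta))\ge(1-\eta)^2n\rho_n^2-O(nr_n^2).
\]
Apply (U). For (L), let $M_n'$ consist of the constant vector with entries $\rho_n/(1-\eta)$, and use (\ref{eq:scaling}).

(ii) We use a signed version of the construction in Schmidt-Hieber (2020, Theorem 3). Let $l$ be the minimizing layer, and split $[-1,1]^{t^*}$ into $K=k^{t^*}$ equal cubes with centers $x_j$. Let $\psi$ be a nonzero smooth function with $0\le\psi\le1$, supported in $(-1,1)^{t^*}$. The layers before $l$ pass on the first $t^*$ coordinates. The first component of layer $l$ is
\[
\varkappa k^{-p_l}\sum_j\varsigma_j\psi(k(x-x_j)),\qquad\varsigma\in\{-1,1\}^K,
\]
with $\varkappa\ge0$ small. Each later layer $s$ applies $x\mapsto\operatorname{sign}(x)|x|^{p_s\wedge1}$ to its first input, and all other components are zero. These maps obey the H\"older bounds since $C_0\ge2$. So for some $c_0>0$, the class $\cF$ contains
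\[
f_\varsigma=\zeta\sum_j\varsigma_j\psi^{q_l}(k(\,\cdot-x_j))\qquad\text{for all }\varsigma\text{ and }0\le\zeta\le c_0k^{-p^*}.
\]

Take $k=\lfloor c\,r_n^{-1/p^*}\rfloor$, so that $K\asymp nr_n^2$. By Bernstein's inequality and the Borel--Cantelli lemma, almost surely for all large $n$, each cube contains at most $2n/K$ design points and $\|f_\varsigma\|_n\ge c_1\zeta$. Here $c_1>0$ does not depend on $c$, and the norm does not depend on $\varsigma$. Choose $\zeta$ so that $\|f_\varsigma\|_n=\rho_n/(1-\eta)$, and let $M_n'$ consist of the corresponding vectors. Since $\rho_n=O(r_n)$, a small $c$ ensures $(M_n')^\eta\subset M_n$.

Under uniform signs and Gaussian noise, the data reduce to independent observations $y_j\sim N(\varsigma_j\chi_j,1)$ with
\[
\chi_j^2\le\frac{2n\zeta^2}{K\omega^2}\le\Big(\frac{C\rho_n}{r_n}\Big)^2,
\]
where $C$ does not depend on $\eta$. The Bayes risk for a sign under squared loss is at least twice the Bayes error probability $\Phi(-\chi_j)$. Therefore
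\[
\Lambda(M_n',\omega)\le\{1-2\Phi(-C\rho_n/r_n)\}\,n\rho_n^2/(1-\eta)^2 .
\]
The factor in braces is bounded away from one, and it tends to zero if $\rho_n/r_n\to0$. Both claims follow from (L), as $n\rho_n^2\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof for Example \ref{ex:linear}}]
Attainability is Theorem \ref{thm:deep}(i). Let $K=\lfloor c\rho_n^{-1/p}\rfloor$ and $f_k(z)=2\sqrt2\rho_n\cos(\pi\langle k,z\rangle)$ for $k\in\{1,\dots,K\}^d$. This is a function of $\langle k,z\rangle/(Kd)$ with $p$-H\"older constant $O(\rho_nK^p)$, so $f_k\in\cF$ for small $c$. The $f_k/(2\rho_n)$ are orthonormal under the uniform law. By Hoeffding's inequality and a union bound, all of them define elements of $M_n$ with probability tending to one.

A linear leave-one-out rule is $\delta=FX$ for a matrix $F$ with zero diagonal. With noise variance $\omega^2$, its gain is at most $2\mu^\top F\mu-\omega^2\sum_{i\neq l}F_{il}^2$. Put $\Sigma_{il}=K^{-d}\sum_kf_k(z_i)f_k(z_l)$. The average gain over $k$ is at most $\omega^{-2}\sum_{i\ne l}\Sigma_{il}^2$, whatever $F$ is. The expectation of this bound over the design is at most $16\omega^{-2}n^2\rho_n^4K^{-d}=O(n^2\rho_n^{4+d/p})\to0$.
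\end{proof}

\subsection{Proof of Results in Section \ref{sec:aux}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:many}}]
Write $\omega=\omega(\beta)$. The rule $\delta_i=c\sum_{l\ne i}\Pi_{il}X_l$ has mean $c(1-\Pi_{ii})\mu_i$ and variance at most $c^2\omega^2\Pi_{ii}$. For $c\geq0$ its gain is at least $\{2c(1-\varpi_n)-c^2\}\|\mu\|^2-c^2\omega^2K$. With $m_-=(1-\eta)^2m$ and $c=(1-\varpi_n)m_-/(m_-+\omega^2K)$, we obtain
\[
\Lambda(M_n^\eta,\omega)\ge(1-\varpi_n)^2\frac{m_-^2}{m_-+\omega^2K}\to\infty .
\]

For the other direction, put $m_+=(1+\eta)m/(1-\eta)^2$ and
\[
M_n'=\{\mu:\ \Pi\mu=\mu,\ m/(1-\eta)^2\le\|\mu\|^2\le2m_+,\ \max_i|\mu_i|\le\alpha_n/2\}.
\]
Then $(M_n')^\eta\subset M_n$. Under the prior $N(0,(m_+/K)\Pi)$, chi-squared and Gaussian tail bounds give
\[
\pr(\mu\notin M_n')\le2e^{-c_\eta K}+2n\exp\{-\alpha_n^2K/(8m_+\varpi_n)\}=O(K^{-4}).
\]
Projecting a rule onto the ball of radius $\sqrt{2m_+}$ does not lower its gain on $M_n'$. Under this prior and Gaussian noise, the average gain of the projected rule is at most $\E\|\E(\mu\mid X)\|^2=m_+^2/(m_++\omega^2K)$. By the Cauchy--Schwarz inequality, the event $\{\mu\notin M_n'\}$ contributes $O(m_+K^{-2})$ to this average in absolute value. Hence
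\[
\Lambda(M_n',\omega)\le(1+o(1))\frac{m_+^2}{m_++\omega^2K}.
\]
Now apply (U) and (L).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sparse}}]
(i) Take $\eta$ so small that $(1-\eta)^2\kappa>2\max_B\omega^2$. Let $\mu=c\sqrt m\varphi_j\in M_n^\eta$, and consider independent responses $\pm\omega/\lambda$ with means $\mu_i$. Their inner product $y_l$ with $\varphi_l$ has mean $c\sqrt m\,1\{l=j\}$ and is sub-Gaussian with variance proxy $\omega^2/\lambda^2$. So with probability tending to one, uniformly in $\mu$,
\[
\operatorname{sign}(c)\,y_j\ge1+\max_{l\ne j}|y_l| .
\]
For each $i$, recompute the $y_l$ without observation $i$, which changes them by $O(n^{-1/2})$. Select the index $l$ with the largest $|y_l|$ and set $\delta_i=(1-\eta)\sqrt m\operatorname{sign}(y_l)\varphi_{li}$. On the event above, all $n$ selections are correct and $2\langle\delta,\mu\rangle-\|\delta\|^2\ge(1-\eta)^2m$. In all cases $\|\delta\|^2=O(m)$. Lemma \ref{lem:transfer}, applied as in Lemma \ref{lem:entropy}, gives $\Lambda(M_n^\eta,\omega)\ge\{(1-\eta)^2-o(1)\}m$. Now use (U), and use (L) with $M_n'=\{\sqrt m\varphi_1/(1-\eta)\}$.

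(ii) Let $\omega=\omega(\beta_0)$, $m'=m/(1-\eta)^2$ and $M_n'=\{\sqrt{m'}\varphi_j:j\le K\}$. For small $\eta$ we have $\chi:=\sqrt{m'}/\omega=(1-3\varepsilon)\sqrt{2\log K}$ with a fixed $\varepsilon\in(0,1/3)$. Under the uniform prior and Gaussian noise, the posterior weights are $\pi_l\propto e^{\chi y_l}$, where the $y_l\sim N(\chi1\{l=j\},1)$ are independent and $j$ is the true index. The Bayes gain is $m'\E\sum_l\pi_l^2=m'\E\pi_j$. For some $c>0$, with probability $1-O(K^{-c})$,
\[
y_j\le(1-2\varepsilon)\sqrt{2\log K}\qquad\text{and}\qquad\max_{l\ne j}y_l\ge(1-\varepsilon)\sqrt{2\log K}.
\]
On this event $\pi_j\le K^{-2\varepsilon(1-3\varepsilon)}$. Hence $\Lambda(M_n',\omega)\to0$, and (L) gives the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:adapt}}]
We use a randomly shifted version of Le Cam's discretization device. Fix a small $\varepsilon>0$ and a large integer $J$, and let $U$ be uniform on $\{0,1/J,\dots,(J-1)/J\}$. Round the entries of $\widehat\Omega=n^{-1}\sum_iW_iW_i^\top$ down to the lattice $\varepsilon(\mathbb Z+U)$, and add $3\varepsilon I$ to obtain $\Omega'$. Output the estimator of Theorem \ref{thm:upper} for $\Omega'$, with accuracy $\eta/4$ and $a=\alpha_n/\min_B\omega'$. Primes denote quantities computed from $\Omega'$.

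By Chebyshev's inequality, for large $n$ all entries of $\widehat\Omega-\Omega$ are at most $\varepsilon/(3J)$ in absolute value, except with probability $O(1/n)$. On this event $\Omega'$ lies in a set $\mathcal S_U$ determined by $U$ and $\Omega$, whose elements satisfy $\Omega\preceq\Omega'\preceq\Omega+6\varepsilon I$. This set has at most eight elements, and it has exactly one for all but at most three values of $U$.

For each $\Omega'\in\mathcal S_U$, Assumption \ref{ass:1} holds with $\Omega'$, and $\sigma'/\sigma$ and $\omega'/\omega$ lie in $[1,1+O(\varepsilon)]$. By (\ref{eq:scaling}), $\Lambda(\lambda M_n^{\eta/4},\omega')\ge\Lambda(M_n^\eta,\omega)$ for small $\varepsilon$ and large $n$. The constant in Theorem \ref{thm:upper} is uniform over these $\Omega'$. Summing the risks over $\mathcal S_U$ gives
\[
\E(\widehat\beta-\beta)^2\le\Big(1+\frac{21}J\Big)\Big(1+\frac\eta4\Big)(1+O(\varepsilon))\frac{\sigma^2(\beta)}{\Lambda(M_n^\eta,\omega(\beta))}+O(1/n).
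\]
Since $\Lambda(M_n^\eta,\omega)\le4n\alpha_n^2=o(n)$, the last term is negligible. Choose $J$ large and $\varepsilon$ small.
\end{proof}

\end{document}
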